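\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\mm}{{\mathsf m}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[$N$-point Nevanlinna--Pick problem]{$N$-point Nevanlinna--Pick problem in polydiscs and convex domains of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

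\begin{abstract}
Two-point and three-point Pick problems on the polydisc have elementary solutions, whose form does not depend on the number of variables.

We prove that this remains true for any number $N$ of nodes and any bounded convex domain, if the norm of the solution may grow by the factor $\exp(C\log^4N)$, where $C$ is an absolute constant. The solution is a sum of $N$ exponentials, and in the polydisc each of them involves only $O(\log N)$ variables. In particular, Agler's criterion decides the $N$-point problem in every polydisc up to that factor.

We also show that von Neumann's inequality holds with such a constant for arbitrarily many commuting $N\times N$ contractions, and that no power of $N$ can replace it there.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\DD$ is the unit disc, $\TT$ is the unit circle, $\HH$ is the right half-plane, and $H^\infty(\Omega)$ is the algebra of bounded holomorphic functions on a domain $\Omega\subset\CC^d$. We always assume that $N\geq2$. The letter $C$ stands for positive absolute constants, which may change from one occurrence to the next.

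An \emph{$N$-point Pick problem} on $\Omega$ consists of distinct nodes $z_1,\ldots,z_N\in\Omega$ and targets $w_1,\ldots,w_N\in\CC$. It is \emph{solvable} if $F(z_i)=w_i$, $i=1,\ldots,N$, for some $F\in H^\infty(\Omega)$ of norm at most $1$. For the polydisc $\DD^d$ the natural test asks for positive semi-definite matrices $\Gamma^1,\ldots,\Gamma^d$ such that
\begin{equation}\label{eq:agler}
M^2-w_i\bar w_j=\sum_{l=1}^d(1-z_i^l\bar z_j^l)\Gamma^l_{ij},\qquad i,j=1,\ldots,N.
\end{equation}
By Agler's theorem (see \cite{AM}), they exist exactly when some interpolating function satisfies $\|F(T)\|\leq M$ for all $d$-tuples $T$ of commuting strict contractions on Hilbert space. Condition \eqref{eq:agler} with $M=1$ is therefore sufficient for solvability. It is also necessary for $d=1$, which is Pick's theorem \cite{Pick}, and for $d=2$. For $d\geq3$ it is not, because von Neumann's inequality fails \cite{Var74,LS}.

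When there are few nodes, the dimension plays no role. Two-point problems on convex domains are governed by Lempert's theorem \cite{Lem}. Kosi\'nski \cite{Kos} solved the three-point problem on $\DD^d$ and found that three of the $d$ variables always suffice (see \cite{KZ} for the ball). Knese \cite{Kne} deduced that \eqref{eq:agler} is the exact criterion for three nodes, and that von Neumann's inequality holds for any number of commuting $3\times3$ contractions. The inequality fails for $4\times4$ matrices \cite{Hol}, and it is shown in \cite{Kos} that the description of solutions by analytic discs stops at three nodes as well.

For larger $N$ one can ask how much is lost. Daher, adapting a method of Bourgain, proved von Neumann's inequality for $d$ commuting $N\times N$ contractions with a constant of order $(\log N)^d$, see \cite[Corollary 4.21]{Pis}. Hartz \cite{Har} obtained the order $(\log k)^{d-2}$ for polynomials of degree $k$. It was recently announced \cite{Tri} that no universal constant exists even for $d=3$. These upper bounds grow at least exponentially with $d$, so they do not explain the phenomenon seen for three nodes. For commuting row contractions and the Euclidean ball, Hartz, Richter and Shalit \cite{HRS} found a constant that is independent of $d$. It is larger than $N^{N-1}$, and its independence of $d$ comes from the unitary invariance of the ball.

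\bigskip

Our purpose is to solve the $N$-point problem, for all $N$ and in all dimensions, up to a factor that is quasi-polynomial in $N$ and depends on nothing else. The only property of the domain that we need is convexity.

\begin{theorem}\label{main}
Let $\Omega\subset\CC^d$ be a bounded convex domain and let $z_i\mapsto w_i$, $i=1,\ldots,N$, be a solvable Pick problem on $\Omega$. Then there are complex affine functions $\ell_1,\ldots,\ell_N$, with $\re\ell_j\leq0$ on $\Omega$, and numbers $c_1,\ldots,c_N$ such that
$$
\sum_{j=1}^Nc_j\e^{\ell_j(z_i)}=w_i,\quad i=1,\ldots,N,\qquad\text{and}\qquad\sum_{j=1}^N|c_j|\leq\exp(C\log^4N).
$$
\end{theorem}

Theorems \ref{thm:poly}, \ref{thm:banach} and \ref{thm:vN} below are the versions of this result for the polydisc, for Banach algebras and for matrices. We do not claim that the exponent $4$ is optimal. Lower bounds are given in Section~\ref{sec:rel}.

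\section{Statement of results}

In the polydisc, the three variables of \cite{Kos} are replaced by $O(\log N)$ variables in each term.

\begin{theorem}\label{thm:poly}
If $\Omega=\DD^d$, then each $\ell_j$ in Theorem~\ref{main} can be chosen to depend on at most $C\log N$ variables. Moreover, every solvable $N$-point problem on $\DD^d$ satisfies \eqref{eq:agler} with $M=\exp(C\log^4N)$.
\end{theorem}

Thus the least $M$ in \eqref{eq:agler}, which is found by semi-definite programming, determines the least norm of an interpolating function up to that factor.

\begin{remark}
The order $\log N$ for the number of variables is sharp. On the $N=2^d$ nodes $\{0,1/2\}^d$, the product of all coordinates is not a sum of functions each of which omits a variable, since its mixed difference of order $d$ is non-zero.
\end{remark}

Both theorems come from an estimate for the functional calculus. A \emph{state} of a unital Banach algebra $A$ is a functional $\la$ with $\la(1)=\|\la\|=1$. The \emph{numerical range} of $T\in A^d$ is the compact convex set
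$$
V(T)=\{(\la(T_1),\ldots,\la(T_d)):\ \la\text{ is a state of }A\}.
$$

\begin{theorem}\label{thm:banach}
Let $A$ be a commutative unital complex Banach algebra of dimension at most $N$. For every $d$, every $T\in A^d$ and every polynomial $p$,
$$
\|p(T)\|\leq\exp(C\log^4N)\max_{V(T)}|p|.
$$
\end{theorem}

For a tuple of $N\times N$ matrices put $W(T)=\{(\langle T_jh,h\rangle)_{j=1}^d:\ \|h\|=1\}$. The first assertion below is an analogue in several variables of Crouzeix's inequality \cite{Cro}.

\begin{theorem}\label{thm:vN}
If $T_1,\ldots,T_d$ are commuting $N\times N$ matrices and $p$ is a polynomial, then
$$
\|p(T)\|\leq\exp(C\log^4N)\max_{\conv W(T)}|p|.
$$
Let $K_N$ be the least constant such that $\|p(T)\|\leq K_N\sup_{\DD^d}|p|$ for all $d$, all $p$ and all commuting $N\times N$ contractions $T_1,\ldots,T_d$. Then $K_N\leq\exp(C\log^4N)$. On the other hand, there is $c>0$ such that $K_N\geq\exp(c\log N\log\log N)$ for large $N$.
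\end{theorem}

Integral formulas in $n$ variables lose a factor exponential in $n$, and $A$ may need almost $N$ generators. The idea of the proof is that $O(\log N)$ random elements, although they need not generate $A$, still determine its almost multiplicative functionals. The decisive integral can therefore be taken in $O(\log N)$ variables. This lets us compare the norm of $A$ with a norm in which multiplication is bounded on the injective tensor product, and a repetition of that step gives the functional calculus.

Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:ps} treats joint pseudospectra. The construction just described is carried out in Section~\ref{sec:main}. Theorem~\ref{thm:banach} is proved first for a neighbourhood of $V(T)$ and then for $V(T)$ itself, after which we return to the Pick problem. The last section contains the proof of Theorem~\ref{thm:vN} and further consequences.

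\section{Preliminaries}\label{sec:pre}

From now on $A$ is a commutative complex Banach algebra with $\|1\|=1$ and $\dim A\leq N$. By $(e_i)$ we denote an Auerbach basis of $A$, so that the vectors $e_i$ and their coordinate functionals have norm $1$. Put $v(a)=\max|\la(a)|$, the maximum being taken over all states. We use the following standard facts (see \cite{BD}):
\begin{equation}\label{eq:BD}
\|a\|\leq\e\,v(a),\qquad\|\e^a\|\leq\exp(\max\re V(a)).
\end{equation}
By the second one, $\re V(a)\geq1$ implies that $a^{-1}=\int_0^\infty\e^{-ta}dt$ has norm at most $1$. Conversely, if $\|\e^{ta}\|\leq1$ for all $t\geq0$, then differentiation at $t=0$ gives $\re V(a)\leq0$.

\begin{remark}\label{rem:renorm}
Let $\mathcal S\subset A$ be a multiplicative semigroup that contains $1$ and is bounded by $M$. The closed absolutely convex hull of $\{ag:\|a\|\leq1,\ g\in\mathcal S\}$ is closed under multiplication. It is the unit ball of an algebra norm such that $\|\cdot\|'\leq\|\cdot\|\leq M\|\cdot\|'$, $\|1\|'=1$, and $\|g\|'\leq1$ for $g\in\mathcal S$.
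\end{remark}

\begin{remark}\label{rem:exchange}
A finite family of vectors in a space of dimension $D$ has a subfamily of at most $D$ members, in terms of which every member can be written with coefficients of modulus at most $1$. Indeed, choose from the family a basis of its span whose determinant has the largest modulus, and apply Cramer's rule.
\end{remark}

\subsection{Products of many factors}

The next lemma is a form, with control of the coefficients, of the principle of logarithmic support used in polynomial identity testing (see \cite{ASS}).

\begin{lemma}\label{lem:few}
For $a_1,\ldots,a_k\in A$ there is a finite expansion
$$
a_1\cdots a_k=\sum_\beta c_\beta a_1^{\beta_1}\cdots a_k^{\beta_k},\qquad\sum_\beta|c_\beta|\leq k^{C\log N},
$$
in which each $\beta\in\ZZ_+^k$ has at most $C\log N$ non-zero entries. In particular, if all powers of all the $a_j$ are bounded by $M\geq1$, then $\|a_1\cdots a_k\|\leq(kM)^{C\log N}$.
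\end{lemma}

\begin{proof}
Consider a monomial $u_1\cdots u_p$, where the $u_j$ are powers of $a_i$'s with different indices, and suppose that $p\geq64\log(N+1)$. For two independent uniformly random subsets $S,S'$ of $\{1,\ldots,p\}$, Hoeffding's inequality shows that $|S\setminus S'|\leq p/8$ with probability at most $\e^{-p/32}$. So there are $N+1$ subsets such that $|S\setminus S'|>p/8$ for any two different ones.

Put $u_S=\prod_{j\in S}u_j$. By Remark~\ref{rem:exchange}, one of these subsets, say $S_0$, satisfies $u_{S_0}=\sum_{S\neq S_0}c_Su_S$ with $|c_S|\leq1$. Multiply this relation by $\prod_{j\notin S_0}u_j$. The term corresponding to $S$ contains no $u_j$ with $j\in S_0\setminus S$. Thus $u_1\cdots u_p$ is a combination of monomials, each involving at most $7p/8$ of the $a_i$, and the moduli of the coefficients add up to at most $N$. After at most $C\log k$ rounds, every monomial involves fewer than $64\log(N+1)$ of the $a_i$.
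\end{proof}

The following estimate in one variable is of a well-known kind (compare \cite{LT,Nik06}).

\begin{lemma}\label{lem:one}
Suppose that the spectrum of $a\in A$ lies in $\HH$ and that $\|\e^{-ta}\|\leq M$ for $t\geq0$. Then $\|h(a)\|\leq CNM\|h\|_\infty$ for $h\in H^\infty(\HH)$.
\end{lemma}

\begin{proof}
Let $\|h\|_\infty\leq1$. Schur's algorithm gives a Blaschke product $B$ on $\HH$, of degree at most $N$, that agrees with $h$ at the zeros of the minimal polynomial of $a$, counted with multiplicity. Then $h(a)=B(a)$. Write $B(w)=B(\infty)+\int_0^\infty\e^{-tw}b(t)\,dt$. Hardy's inequality for $B'\in H^1(\HH)$ gives $\int|b(t)|\,dt\leq C\int|B'(iy)|\,dy\leq CN$.
\end{proof}

\subsection{An integral formula}

The formula below is due to Waelbroeck \cite{Wae}. We include a proof for completeness.

\begin{lemma}\label{lem:W}
Let $a\in A^r$ and let $b:\CC^r\to A^r$ be a smooth map such that $y(\xi)=1-\sum_lb_l(\xi)(\xi_l-a_l)$ has compact support. Then, for every polynomial $f$,
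\begin{equation}\label{eq:W}
f(a)=\frac{(r+1)!}{\pi^r}\int_{\CC^r}f(\xi)\,y(\xi)\det\Big(\frac{\partial b_l}{\partial\bar\xi_j}\Big)\,d\mathrm{vol}(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The right side is a constant multiple of the integral of the $A$-valued form
$$
\omega=fy\,db_1\wedge\ldots\wedge db_r\wedge d\xi_1\wedge\ldots\wedge d\xi_r.
$$
Join two admissible maps $b$ by a segment and regard $\omega$ as a form on $[0,1]\times\CC^r$. It has compact support. It is closed, because $A$ is commutative and $d(fy)$ is a combination of the $db_l$ and the $d\xi_l$. By Stokes' theorem, the right side of \eqref{eq:W} does not depend on $b$.

If $A=\CC$, take $b=(\bar\xi-\bar a)u(t)/t$, where $t=|\xi-a|^2$ and $u$ is a smooth function equal to $0$ near $0$ and to $1$ for large $t$. Then $y=1-u$ and the determinant is $(u/t)^{r-1}u'$. By the mean value property, the integral equals
$$
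f(a)\frac{\pi^r}{(r-1)!}\int_0^1(1-u)u^{r-1}du=f(a)\frac{\pi^r}{(r+1)!}.
$$
In general take $b_l=\psi(\xi)\bar\xi_l(|\xi|^2-\sum_j\bar\xi_ja_j)^{-1}$, where $\psi=0$ for $|\xi|\leq R$, $\psi=1$ for $|\xi|\geq2R$, and $R$ is large. The right side of \eqref{eq:W} is then a convergent power series in $a$, whose scalar coefficients do not depend on $A$. By the case $A=\CC$, this series is $f$.
\end{proof}

\section{Pseudospectra; definition and basic properties}\label{sec:ps}

For a functional $\la$ put $|b|_\la=\max_{\|c\|\leq1}|\la(bc)|$. This is a seminorm and $|bc|_\la\leq|b|_\la\|c\|$. If $\la$ is a state, then $|\la(b)|\leq|b|_\la\leq\|b\|$.

\begin{definition}
For $a\in A^r$ and $\delta>0$, the pseudospectrum $\sigma_\delta(a)$ is the set of $\xi\in\CC^r$ for which there is a state $\la$ with $|a_l-\xi_l|_\la\leq\delta$, $l=1,\ldots,r$.
\end{definition}

If $\xi\notin\sigma_\delta(a)$, then there are $b_l\in A$ such that
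\begin{equation}\label{eq:bezout}
\sum_lb_l(\xi_l-a_l)=1,\qquad\sum_l\|b_l\|\leq1/\delta.
\end{equation}
Otherwise the Hahn--Banach theorem would give a functional $\mu$ of norm $1$ with $\delta^{-1}\max_l|a_l-\xi_l|_\mu\leq|\mu(1)|\leq1$. Choosing $u$ with $\|u\|=\mu(u)=1$, we would get a state $\mu(u\,\cdot)$ which shows that $\xi\in\sigma_\delta(a)$.

We patch such identities by means of a smooth partition of unity $(\psi_\zeta)$ on $\CC^r$, indexed by the lattice $\frac\delta8(\ZZ+i\ZZ)^r$. Taking a product of partitions on the real line, we can ensure that $\max_l|\xi_l-\zeta_l|\leq\delta/4$ on the support of $\psi_\zeta$ and that $\sum_\zeta|\partial\psi_\zeta/\partial\bar\xi_j|\leq C/\delta$. We call it the \emph{$\delta$-partition}.

\begin{lemma}\label{lem:calc}
Let $a\in A^r$, $\|a_l\|\leq L$, where $L\geq1$, and let $0<\delta\leq1$. For every polynomial $f$,
$$
\|f(a)\|\leq(2rL/\delta)^{Cr}\max_{\sigma_\delta(a)}|f|.
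$$
\end{lemma}

\begin{proof}
Use the $\delta$-partition. For every lattice point $\zeta\notin\sigma_{\delta/2}(a)$ choose $b^\zeta$ as in \eqref{eq:bezout}, with $\sum_l\|b_l^\zeta\|\leq2/\delta$. The function $u^\zeta(\xi)=\sum_lb^\zeta_l(\xi_l-a_l)$ is holomorphic, and $\|u^\zeta-1\|\leq1/2$ on the support of $\psi_\zeta$. Put
$$
b=\sum_{\zeta\notin\sigma_{\delta/2}(a)}\psi_\zeta\,b^\zeta(u^\zeta)^{-1}.
$$
Then $\|\partial b_l/\partial\bar\xi_j\|\leq C/\delta^2$ and $y=\sum_{\zeta\in\sigma_{\delta/2}(a)}\psi_\zeta$. So $0\leq y\leq1$, and $y$ is supported in $\sigma_\delta(a)$, where $|\xi_l|\leq2L$. It remains to apply \eqref{eq:W}.
\end{proof}

\begin{lemma}\label{lem:ext}
There is an absolute constant $C_0\geq1$ with the following property. Let $x\in A^s$, $\xi\in\sigma_\delta(x)$, and assume that $\delta':=C_0\delta^{1/5}\leq1$. For any $a_1,a_2$ in the unit ball of $A$ there is $\alpha\in\CC^2$ such that $(\xi,\alpha)\in\sigma_{\delta'}(x,a_1,a_2)$.
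\end{lemma}

\begin{proof}
Suppose not, and use the $\delta'$-partition of $\CC^2$. For each lattice point $\zeta$ there is an identity
$$
\sum_lc_l^\zeta(\xi_l-x_l)+\sum_{j=1}^2b_j^\zeta(\zeta_j-a_j)=1,\qquad\sum_l\|c^\zeta_l\|+\sum_j\|b_j^\zeta\|\leq1/\delta'.
$$
If some $|\zeta_j|\geq2$, then $\|(\zeta_j-a_j)^{-1}\|\leq1$, and we choose the identity with $c^\zeta=0$. Put $u^\zeta(\alpha)=1+\sum_jb_j^\zeta(\alpha_j-\zeta_j)$ and
$$
b=\sum_\zeta\psi_\zeta\,b^\zeta(u^\zeta)^{-1},\qquad c=\sum_\zeta\psi_\zeta\,c^\zeta(u^\zeta)^{-1}.
$$
Then $1-\sum_jb_j(\alpha)(\alpha_j-a_j)=\sum_lc_l(\alpha)(\xi_l-x_l)$. Moreover, $c(\alpha)=0$ if some $|\alpha_j|\geq3$, $\sum_l\|c_l\|\leq2/\delta'$, and $\|\partial b_j/\partial\bar\alpha_i\|\leq C/\delta'^2$. Formula \eqref{eq:W} with $r=2$ and $f=1$ gives
$$
1=\sum_ld_l(\xi_l-x_l),\qquad\sum_l\|d_l\|\leq C_1/\delta'^5,
$$
where $C_1$ is an absolute constant that does not depend on $C_0$. Applying a state associated with $\xi\in\sigma_\delta(x)$ we get $1\leq C_1/C_0^5$. This is false if $C_0$ is large.
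\end{proof}

\section{Main construction}\label{sec:main}

Give $A\otimes A$ the projective norm and put $\Delta a=a\otimes1-1\otimes a$. Fix
$$
s=\lceil4\log_2N\rceil+5,
$$
so that $2^s>(2s+1)N^2$. A theorem of Eakin and Sathaye \cite{ES} says that if a power of an ideal has few generators, then the ideal has a reduction with few generators. The next lemma is a version of this statement, with bounds, for the ideal of the diagonal.

\begin{lemma}\label{lem:ES}
There are $x_1,\ldots,x_s$ in the unit ball of $A$ such that every $a$ in the unit ball of $A$ satisfies
\begin{equation}\label{eq:ES}
(\Delta a)^s=\sum_{l=1}^sc_l\,\Delta x_l,\qquad c_l\in A\otimes A,\quad\sum_l\|c_l\|\leq(2N)^{3s}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in A^s$ consider the absolutely convex set
$$
E_x=\Big\{\sum_lc_l\,\Delta x_l:\ \sum_l\|c_l\|\leq2^sN^2\Big\}.
$$
Let $X_1,\ldots,X_{2s}$ be independent copies of $N^{-1}\sum_i\pm e_i$, where the signs are independent and uniform. For an $s$-element subset $S$ of $\{1,\ldots,2s\}$ put $P_S=\prod_{j\in S}\Delta X_j$. Call $S$ \emph{good} if $P_S\in E_{(X_l)_{l\notin S}}$.

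For each outcome, Remark~\ref{rem:exchange} gives a family $\mathcal B$ of at most $N^2$ subsets such that every $P_S$ is a combination of the $P_{S'}$, $S'\in\mathcal B$, with coefficients of modulus at most $1$. If $S\notin\mathcal B$, then each $S'\in\mathcal B$ contains an index $l\notin S$, so $S$ is good. By symmetry, a given $S$ fails to be good with probability at most
$$
N^2\binom{2s}{s}^{-1}\leq(2s+1)N^24^{-s}<2^{-s}.
$$
Hence we can fix a value $x$ of $(X_{s+1},\ldots,X_{2s})$ for which $\Delta X_1\cdots\Delta X_s\notin E_x$ with probability less than $2^{-s}$.

Take any indices $i_1,\ldots,i_s$, and let $X_j'$ be $X_j$ with the sign of $e_{i_j}$ reversed. The $2^s$ products obtained from $\Delta X_1\cdots\Delta X_s$ by replacing some of the $X_j$ with $X_j'$ have the same distribution. So for some outcome they all lie in $E_x$. Since $X_j-X_j'=\pm2e_{i_j}/N$, it follows that $\Delta e_{i_1}\cdots\Delta e_{i_s}\in N^sE_x$. Expanding $a$ in the basis we obtain $(\Delta a)^s\in N^{2s}E_x$, which gives \eqref{eq:ES}.
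\end{proof}

We now show that every point of a small pseudospectrum of $x=(x_1,\ldots,x_s)$ comes from an almost multiplicative functional on the whole algebra. For background on such functionals and on quantitative Gelfand theory see \cite{Joh,Nik99}.

\begin{prop}\label{prop:char}
Let $x$ be as in Lemma~\ref{lem:ES} and let $0<\eps\leq1/2$. There is $\delta$, with $(\eps/N)^{C\log N}\leq\delta\leq1$, such that for each $\xi\in\sigma_\delta(x)$ some linear functional $\chi$ on $A$ has the following properties for all $a,b\in A$:
\begin{enumerate}[(a)]
\item $|\chi(a)|\leq v(a)+\eps\|a\|$;
\item $|\chi(ab)-\chi(a)\chi(b)|\leq\eps\|a\|\|b\|$;
\item if $(\xi,\alpha)\in\sigma_\delta(x,a)$, then $|\alpha-\chi(a)|\leq\eps\max(1,\|a\|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\delta'=C_0\delta^{1/5}$ and $\eta=(2N)^4\delta'^{1/s}$. We take $\delta$ so small that $\eta\leq N^{-2}$. In particular $\delta\leq\delta'\leq\min(\eta,1/8)$. If $\|a\|\leq R$, call $\alpha$ an \emph{$R$-value} of $a$ when there is a state $\la$ with
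$$
|x_l-\xi_l|_\la\leq\delta',\quad l=1,\ldots,s,\qquad|a-\alpha|_\la\leq4R\delta'.
$$
Then $|\alpha|\leq v(a)+4R\delta'\leq3R/2$, and $\alpha$ is also an $R'$-value for any $R'\geq R$.

\begin{claim}\label{cl:unique}
Two $R$-values of the same element differ by at most $R\eta$.
\end{claim}

\begin{proof}[Proof of claim]
We may assume that $R=1$. Let $\gamma$ be the difference of the two values, let $\la,\la'$ be the corresponding states, and put $\mu=\la\otimes\la'$. Then $|\gamma|\leq3$, and for $c\in A\otimes A$ we have
$$
|\mu(c\,\Delta x_l)|\leq2\delta'\|c\|,\qquad|\mu(c(\Delta a-\gamma))|\leq8\delta'\|c\|.
$$
The first inequality and \eqref{eq:ES} give $|\mu((\Delta a)^s)|\leq2(2N)^{3s}\delta'$. The second gives $|\mu((\Delta a)^s)-\gamma^s|\leq8s3^{s-1}\delta'$. Hence $|\gamma|^s\leq(2N)^{4s}\delta'$.
\end{proof}

Given non-zero $a,b$, apply Lemma~\ref{lem:ext} to $a/\|a\|$ and $b/\|b\|$. We get numbers $\alpha,\beta$ and a single state $\la$ with
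$$
|x_l-\xi_l|_\la\leq\delta',\qquad|a-\alpha|_\la\leq\delta'\|a\|,\qquad|b-\beta|_\la\leq\delta'\|b\|.
$$
So $\alpha$ is an $\|a\|$-value of $a$ and $\beta$ is a $\|b\|$-value of $b$. For $\tau\in\CC$, the number $\alpha+\tau\beta$ is an $(\|a\|+|\tau|\|b\|)$-value of $a+\tau b$. Since $ab-\alpha\beta=(a-\alpha)b+\alpha(b-\beta)$, the number $\alpha\beta$ is an $\|a\|\|b\|$-value of $ab$.

Choose for each $a$ an $\|a\|$-value $\chi_0(a)$, with $\chi_0(0)=0$. By Claim~\ref{cl:unique},
\begin{align*}
|\chi_0(a+\tau b)-\chi_0(a)-\tau\chi_0(b)|&\leq2\eta(\|a\|+|\tau|\|b\|),\\
|\chi_0(ab)-\chi_0(a)\chi_0(b)|&\leq5\eta\|a\|\|b\|.
\end{align*}
Let $\chi$ be the linear functional with $\chi(e_i)=\chi_0(e_i)$. Adding the terms of the basis expansion of $a$ one at a time, we find that $|\chi(a)-\chi_0(a)|\leq2N^2\eta\|a\|$. Thus (a) and (b) hold with $CN^2\eta$ in place of $\eps$. So does (c), because the number $\alpha$ there is a $\max(1,\|a\|)$-value of $a$. Finally choose $\delta$ so that $CN^2\eta=\eps$. As $s\leq C\log N$, it has the required size.
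\end{proof}

For $t\in A^{\otimes k}$ let $\mm(t)\in A$ be its image under multiplication, and put
$$
v(t)=\max\{|(\la_1\otimes\ldots\otimes\la_k)(t)|:\ \la_1,\ldots,\la_k\text{ are states}\}.
$$
This is a norm. Its dual unit ball is the absolutely convex hull of the products of states.

\begin{lemma}\label{lem:key}
Let $0<\theta\leq1$. There is an algebra norm on $A$ such that
$$
\|\cdot\|'\leq\|\cdot\|\leq\exp\big(C\log^2N\log(N/\theta)\big)\|\cdot\|'
$$
and $\|\mm(t)\|'\leq\e^{2\theta}v(t)$ for $t\in A\otimes A$. Here $v$ refers to the original norm.
\end{lemma}

\begin{proof}
Take $x$ and $\delta$ from Proposition~\ref{prop:char}, with $\eps=\theta/(20N^2)$. Let $t=\sum t_{ij}e_i\otimes e_j$ satisfy $v(t)\leq1$. By \eqref{eq:BD} we have $|t_{ij}|\leq\e^2\leq8$, so $\|\mm(t)\|\leq8N^2$. Suppose that $(\xi,\alpha)\in\sigma_\delta(x,\mm(t))$, and let $\chi$ correspond to $\xi$. By (a), $|\chi|\leq(1+3\eps)v$ on $A$, whence $|(\chi\otimes\chi)(t)|\leq(1+3\eps)^2$. Now (b) and (c) give
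$$
|\alpha|\leq(1+3\eps)^2+16N^2\eps\leq\e^\theta.
$$

Put $P=\{\e^{-\theta}\mm(t):\ t\in A\otimes A,\ v(t)\leq1\}$. We have shown that
$$
\sigma_\delta(x,q_1,\ldots,q_p)\subset\CC^s\times\overline\DD^p\qquad\text{for all }q_1,\ldots,q_p\in P.
$$
If $p\leq C\log N$, Lemma~\ref{lem:calc} with $r=s+p$ bounds every monomial in $q_1,\ldots,q_p$ by
$$
M_0=\exp\big(C\log^2N\log(N/\theta)\big).
$$
By Lemma~\ref{lem:few}, a product of $k$ elements of $\e^{-\theta}P$ then has norm at most
$$
\e^{-\theta k}k^{C\log N}M_0\leq(C\theta^{-1}\log N)^{C\log N}M_0.
$$
Apply Remark~\ref{rem:renorm} to the semigroup generated by $\e^{-\theta}P$ and $1$.
\end{proof}

\begin{prop}\label{prop:inj}
If $k$ is a power of $2$ and $t\in A^{\otimes k}$, then
$$
\|\mm(t)\|\leq\exp\big(C\log^2N\log^2(Nk)\big)\,v(t).
$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:key} with $\theta=1/k$. If $\la'$ is a state for the new norm, then $|\la'\circ\mm|\leq\e^{2\theta}v$ on $A\otimes A$. So $\e^{-2\theta}\la'\circ\mm$ is an absolutely convex combination of products of two old states. Let $u\in A^{\otimes2j}$, $2j\leq k$, and let $u'\in A^{\otimes j}$ be obtained by multiplying the factors in pairs. Then $\mm(u')=\mm(u)$ and $v'(u')\leq\e^{2\theta j}v(u)\leq\e\,v(u)$, where $v'$ refers to the new norm.

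Starting from $t$, perform this step $L=\log_2k$ times, each time with the norm produced by the previous step. We arrive at the element $\mm(t)$, and by \eqref{eq:BD} its last norm is at most $\e^{L+1}v(t)$. Each step changed the norm by a factor of at most $\exp(C\log^2N\log(Nk))$.
\end{proof}

\section{Proof for a neighbourhood of the numerical range}

The passage from injective tensor norms to a functional calculus goes back to the work of Varopoulos and Davie on quotients of uniform algebras \cite{Var72,Dav}. The usual polarization loses a factor exponential in the degree. We avoid this by using many more tensor factors than the degree requires.

\begin{prop}\label{prop:margin}
Let $T\in A^n$, $n\leq N$, and assume that $K=V(T)$ lies in the Euclidean ball $\{|z|\leq R\}$, $R\geq2$. Put $K_\rho=\{z:\dist(z,K)\leq\rho\}$. If $f$ is a polynomial and $|f|\leq1$ on $K_3$, then
$$
\|f(T)\|\leq\exp\big(C\log^2N\log^2(NR)\big).
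$$
\end{prop}

\begin{proof}
First we reduce the degree.

\begin{claim}
There is a polynomial $g$ of degree $D\leq(NR)^C$ such that $|g|\leq2$ on $K_1$ and $\|f(T)-g(T)\|\leq1$.
\end{claim}

\begin{proof}[Proof of claim]
Mollify the nearest point projection onto $K$ to get a smooth $1$-Lipschitz map $\Phi$ that differs from it by at most $1/(10R)$. Put $\nu(\xi)=\overline{\xi-\Phi(\xi)}$ and $w(\xi,z)=\sum_l\nu_l(\xi)(\xi_l-z_l)$. If $z\in K_1$ and $\rho=\dist(\xi,K)\geq2$, then convexity gives
$$
\re w(\xi,z)\geq\rho^2-\rho-\frac{\rho+2R+1}{10R}\geq1.
$$
Let $Z$ be either $T$ or a point of $K_1$, the latter viewed as a tuple in the algebra $\CC$. Write $w=w(\xi,Z)$. In both cases $\re V(w)\geq1$, so $\|w^{-1}\|\leq1$. For $\xi\in K_3\setminus K_2$ we also have $\|w\|\leq(NR)^C$.

Take a smooth $\psi$ with values in $[0,1]$, equal to $0$ near $K_2$ and to $1$ off $K_3$, with $|\nabla\psi|\leq2$. Apply Lemma~\ref{lem:W} to $b=\psi\nu w^{-1}$. Each $\partial b_l/\partial\bar\xi_j$ is $w^{-2}$ times an affine function of $Z$, whose coefficients are bounded by $(NR)^C$ on $K_3$. Therefore
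$$
f(Z)=\int_{K_3\setminus K_2}f(\xi)\,Q(\xi,Z)\,w^{-2n}\,d\mathrm{vol}(\xi),
$$
where $Q(\xi,\cdot)$ is a scalar polynomial of degree at most $n$ and $\int\|Q(\xi,Z)\|\,d\mathrm{vol}\leq(NR)^{Cn}$.

For a suitable $c=(NR)^{-C}$ we have $\|1-cw\|\leq\|\e^{-cw}\|+c^2\|w\|^2\leq1-c/2$. Define $g$ by replacing $w^{-1}$ in the integral with
$$
c\sum_{j<J}(1-cw)^j=w^{-1}\big(1-(1-cw)^J\big).
$$
Then $\deg g\leq n+2nJ$ and $\|f(Z)-g(Z)\|\leq(NR)^{Cn}4^n\e^{-cJ/2}$. The last quantity is at most $1$ for some $J\leq(NR)^C$.
\end{proof}

Let $k$ be the least power of $2$ with $k\geq16\e n^5R^2(D+1)$. There is a unique polynomial $t(z_1,\ldots,z_k)$, symmetric and affine in each $z_i\in\CC^n$, such that $t(z,\ldots,z)=g(z)$.

\begin{claim}
$|t|\leq4$ on $K^k$.
\end{claim}

\begin{proof}[Proof of claim]
Let $z_1,\ldots,z_k\in K$, let $z_0\in K$ be their mean, and put $y_i=z_i-z_0$. The polydisc of radius $n^{-1/2}$ about $z_0$ lies in $K_1$. By Cauchy's estimates, the moduli of the coefficients of degree $j$ of $g(z_0+y)$ add up to at most $2n^{2j}$. For $|\alpha|=j$ we have $y^\alpha=\frac{\alpha!}{j!}\int_{\TT^n}\bar u^\alpha(u\cdot y)^jdu$. Hence
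$$
g(z_0+y)=\sum_{j=0}^D\int_{\TT^n}(u\cdot y)^jd\mu_j(u),\qquad\|\mu_j\|\leq2n^{2j}.
$$
Let $S_j$ be the $j$-th elementary symmetric function. By the uniqueness of $t$,
$$
t(z_1,\ldots,z_k)=\sum_{j=0}^D\binom kj^{-1}\int_{\TT^n}S_j(u\cdot y_1,\ldots,u\cdot y_k)\,d\mu_j(u).
$$
The numbers $\gamma_i=u\cdot y_i$ have sum $0$ and satisfy $|\gamma_i|^2\leq4nR^2$. Since $|1+\zeta|\leq\exp(\re\zeta+|\zeta|^2/2)$, we get $|\prod_i(1+\tau\gamma_i)|\leq\exp(2knR^2|\tau|^2)$. Cauchy's estimate on the circle $|\tau|^2=j/(4knR^2)$ yields $|S_j(\gamma)|\leq(4\e knR^2/j)^{j/2}$ for $j\geq1$. As $\binom kj\geq(k/j)^j$, the $j$-th term of the sum is at most
$$
2n^{2j}(4\e nR^2j/k)^{j/2}\leq2^{1-j}.
$$
The term with $j=0$ is at most $2$.
\end{proof}

Substitute for $z_i$ the copy of $T$ in the $i$-th factor of $A^{\otimes k}$. This gives a tensor $t$ with $\mm(t)=g(T)$, and $v(t)\leq4$ by the last claim. Since $k\leq(NR)^C$, Proposition~\ref{prop:inj} completes the proof.
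\end{proof}

\section{Proof for the numerical range}

Fix $T\in A^d$ and a bounded convex domain $\Omega\supset V(T)$. To prove Theorem~\ref{thm:banach} it is enough to show that
\begin{equation}\label{eq:goal}
\|p(T)\|\leq\exp(C\log^4N)\sup_\Omega|p|,
\end{equation}
since $\Omega$ may be shrunk to $V(T)$.

The algebra $A$ is a direct sum of at most $N$ local algebras $A_j$. Let $z_j\in\Omega$ be the value on $T$ of the character of $A_j$. If a holomorphic function $g$ vanishes at $z_j$, then the component of $g(T)^N$ in $A_j$ is zero. Say that $z_i$ and $z_j$ are \emph{far apart} if there is an affine function $\ell:\Omega\to\HH$ with
\begin{equation}\label{eq:far}
\left|\frac{\ell(z_i)-\ell(z_j)}{\ell(z_i)+\overline{\ell(z_j)}}\right|\geq1-N^{-5}.
\end{equation}

\begin{lemma}\label{lem:cluster}
Inequality \eqref{eq:goal} holds if, for some $i$, no $z_j$ is far from $z_i$.
\end{lemma}

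\begin{proof}
After a translation $z_i=0$. For a linear form $u$ on $\CC^d$ put $H(u)=\sup_\Omega\re u$. Assume that $H(u)=1$ and let $a=1-u(T)$. By \eqref{eq:BD}, $\|\e^{-ta}\|\leq1$ for $t\geq0$. Since \eqref{eq:far} fails for $\ell=1-u$, the roots $w_j$ of the minimal polynomial of $a$, which we list with multiplicity, satisfy
$$
\re w_j\geq N^{-5}/2,\qquad|w_j|\leq2N^5.
$$
Let $B(w)=\prod_j(w-w_j)/(w+\bar w_j)$, so that $B(a)=0$. On $\HH$ the function $|1-B|$ is bounded both by $2$ and by $\sum_j2|w_j|/|w+\bar w_j|$. Hence $|w(1-B(w))|\leq8N^6$, and Lemma~\ref{lem:one} gives $\|a\|\leq CN^7$.

Newton's interpolation formula at the points $w_j$, with the Hermite--Genocchi bound for divided differences, now shows that
$$
\|\e^{-ta}\|\leq\exp(-tN^{-5}/2)\,(1+2t\|a\|)^N.
$$
This is at most $1/2$ for some $t_0=N^C$. So $\|\e^{-ta}\|\leq2\e^{-\eta t}$ for all $t\geq0$, where $\eta=t_0^{-1}\log2$. By homogeneity, every linear form $u$ satisfies
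\begin{equation}\label{eq:u}
\|u(T)\|\leq N^CH(u),\qquad\|\e^{u(T)}\|\leq2\e^{(1-\eta)H(u)}.
\end{equation}
The function $H$ is subadditive, so the elements $\e^{u(T)-c}$ with $c\geq(1-\eta)H(u)$ form a semigroup bounded by $2$. Pass to the norm given by Remark~\ref{rem:renorm}. The first inequality in \eqref{eq:u} still holds, and now $\re u(\la(T))\leq(1-\eta)H(u)$ for every state $\la$. Consequently there is $\rho=N^{-C}$ such that $(\la+\mu)(T)\in\overline\Omega$ whenever $\la$ is a state and $\|\mu\|\leq N\rho$.

Let $E=(e_1,\ldots,e_n)$ be an Auerbach basis for the new norm, and write $T=\Pi(E)$ with a linear map $\Pi:\CC^n\to\CC^d$. Every functional satisfies $\|\mu\|\leq N|\mu(E)|$. So $\Pi$ maps the $\rho$-neighbourhood of $V(E)$ into $\overline\Omega$. Apply Proposition~\ref{prop:margin} to the tuple $3E/\rho$ and the polynomial $p(\Pi(\rho z/3))$, with $R=3N/\rho$.
\end{proof}

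\begin{proof}[Proof of Theorem~\ref{thm:banach}]
We reduce \eqref{eq:goal} to Lemma~\ref{lem:cluster} by a partition of unity. If $z_j$ is far from $z_i$, take $\ell$ from \eqref{eq:far}, and let $b_{ij}$ be the unimodular multiple of $(\ell-\ell(z_j))/(\ell+\overline{\ell(z_j)})$ that is positive at $z_i$. Put
$$
g_i=(1-N^{-5})\prod_{j:\ z_j\text{ far from }z_i}b_{ij}^N.
$$
Then $|g_i|<1$ on $\Omega$, and $\gamma_i:=1-g_i(z_i)$ lies in $(0,N^{-3}]$. By Lemma~\ref{lem:one}, all powers of $b_{ij}(T)$ are bounded by $CN$. By Lemma~\ref{lem:few}, all powers of $g_i(T)$ are then bounded by $M=\exp(C\log^2N)$. Hence $a_i=1-g_i(T)$ has its spectrum in $\HH$ and $\|\e^{-ta_i}\|\leq M$ for $t\geq0$.

Let $B_i(w)=(w-\gamma_i)/(w+\gamma_i)$ and
$$
h_i=\big(B_i(a_i)/B_i(1)\big)^N,\qquad f_i=(1-h_i)\prod_{l<i}h_l.
$$
The component of $h_i$ in $A_i$ is zero. Therefore $\prod_ih_i=0$ and $\sum_if_i=1$. If $z_j$ is far from $z_i$, the component of $h_i$ in $A_j$ is the unit. So $f_i$ annihilates the ideal $J_i$, defined as the sum of these $A_j$.

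All powers of $B_i(a_i)$ are bounded by $CNM$, by Lemma~\ref{lem:one}. Also $\prod_iB_i(1)^{-N}\leq(1-2N^{-3})^{-N^2}\leq C$. Thus Lemma~\ref{lem:few} gives $\|f_i\|\leq\exp(C\log^3N)$, and
$$
\|p(T)\|\leq\sum_i\|f_i\|\,\|p(T)\|_{A/J_i}\leq\exp(C\log^3N)\max_i\|p(T)\|_{A/J_i}.
$$
States of $A/J_i$ induce states of $A$, so the numerical range of $T$ in $A/J_i$ lies in $\Omega$. The characters of $A/J_i$ correspond to the points that are not far from $z_i$. Lemma~\ref{lem:cluster} applies to each quotient, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof for the Pick problem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A=\CC^N$ be the algebra of functions on the nodes. Let $\mathcal E$ be the set of restrictions of the functions $\e^\ell$, where $\ell$ is affine and $\re\ell\leq0$ on $\Omega$. It is a bounded semigroup that contains $1$ and separates the nodes, so it spans $A$. Its closed absolutely convex hull is therefore the unit ball of an algebra norm.

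Let $T$ be the tuple of coordinate functions. If $\re\ell\leq0$ on $\Omega$, then $\|\e^{t\ell(T)}\|\leq1$ for $t\geq0$, so $\re\ell\leq0$ on $V(T)$. Hence $V(T)\subset\overline\Omega$.

Let $F$ be a solution of the problem. For $r<1$ the function $F(z_1+r(z-z_1))$ is a uniform limit of polynomials on $\overline\Omega$. Applying Theorem~\ref{thm:banach} and letting $r\to1$, we see that $w=(w_1,\ldots,w_N)$ has norm at most $\exp(C\log^4N)$. So $w$ is a finite combination of elements of $\mathcal E$, and the moduli of the coefficients add up to at most twice this bound. Remark~\ref{rem:exchange} reduces the number of terms to $N$ at the cost of a further factor $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
An affine function with non-positive real part on $\DD^d$ has the form
\begin{equation}\label{eq:ell}
\ell(z)=c+\sum_{l=1}^dt_l(\omega_lz^l-1),\qquad\re c\leq0,\quad t_l\geq0,\quad\omega_l\in\TT.
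\end{equation}
Use Carath\'eodory's theorem for convex cones in the real $2N$-dimensional space of functions on the nodes. It allows us to change the numbers $t_l\geq0$, without changing the values $\ell(z_i)$, so that at most $2N$ of them are non-zero. Now apply Lemma~\ref{lem:few} to the factors $\exp(t_l(\omega_lz^l-1))$. On the nodes, $\e^\ell$ becomes a combination of exponentials of the same form, each depending on at most $C\log N$ variables. The moduli of the coefficients add up to at most $\exp(C\log^2N)$. Do this for each $\ell_j$ in Theorem~\ref{main}, and then use Remark~\ref{rem:exchange} again. This proves the first assertion.

It is clear from \eqref{eq:ell} that $\|\e^{\ell(T)}\|\leq1$ for any commuting contractions $T$. So the second assertion follows from Theorem~\ref{main} and Agler's theorem.
\end{proof}

\section{Relations with operator theory and extension problems}\label{sec:rel}

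\begin{proof}[Proof of Theorem~\ref{thm:vN}]
The unital algebra generated by $T$ has dimension at most $N^2$. Its states extend to states of the full matrix algebra, and these are convex combinations of vector states. So $V(T)=\conv W(T)$, and Theorem~\ref{thm:banach} gives the first inequality. For contractions $\conv W(T)\subset\overline\DD^d$, which gives the upper bound for $K_N$.

For the lower bound, let $u_1,\ldots,u_n,v_1,\ldots,v_n$ be an orthonormal basis of $\CC^{2n}$. On the exterior algebra of $\CC^{2n}$, which has dimension $4^n$, put $T_{ij}h=u_i\wedge v_j\wedge h$. These $n^2$ operators are commuting contractions. Let $p$ be the $n\times n$ determinant. All its terms contribute with the same sign, so
$$
p(T)1=n!\;u_1\wedge v_1\wedge\ldots\wedge u_n\wedge v_n.
$$
By Hadamard's inequality $|p|\leq n^{n/2}$ on the polydisc. Hence $K_{4^n}\geq(\sqrt n/\e)^n$. It remains to note that $K_N$ is non-decreasing.
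\end{proof}

\begin{corollary}
Any finite tuple of commuting $N\times N$ contractions is jointly similar to a tuple that has a commuting unitary dilation, by a similarity with condition number at most $\exp(C\log^4N)$.

Any commutative unital Banach algebra of dimension $N$ is isomorphic to a quotient of a uniform algebra, with distortion at most $\exp(C\log^4N)$.
\end{corollary}

\begin{proof}
The completely bounded norm of a map into the $N\times N$ matrices is at most $N$ times its norm. So the first assertion follows from Theorem~\ref{thm:vN}, Paulsen's similarity theorem and Arveson's dilation theorem (see \cite{Pau}).

For the second we use Craw's argument (see \cite{Dav}). Take the polydisc algebra with one variable for each element of the unit ball of $A$, and send each variable to that element. By Theorem~\ref{thm:banach} this defines a homomorphism of norm at most $\exp(C\log^4N)$. The image of the unit ball contains the unit ball of $A$.
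\end{proof}

Theorem~\ref{main} also compares a Pick problem on a convex domain with the same problem on a slice.

\begin{corollary}
Let $\Omega\subset\CC^d$ be a bounded convex domain and let $L$ be a complex affine subspace. A solvable $N$-point problem on $\Omega\cap L$ has an interpolating function on $\Omega$ of norm at most $\exp(C\log^4N)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $\Omega\cap L$. By the Hahn--Banach theorem, each $\ell_j$ extends to an affine function with non-positive real part on $\Omega$.
\end{proof}

\bigskip

Two questions remain open. The first is the true order of $\log K_N$, which lies between $\log N\log\log N$ and $\log^4N$.

The second concerns distinct nodes, since the matrices in our lower bound are nilpotent. The constant $M$ in Theorem~\ref{thm:poly} must grow at least like a power of $N$. Indeed, the diagonalizable example of \cite{LS} gives a solvable problem with some number $N_0$ of nodes for which \eqref{eq:agler} forces $M\geq\kappa>1$. Its $k$-th tensor power has $N_0^k$ nodes and forces $M\geq\kappa^k$.

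We do not know whether a power of $N$ suffices there. A positive answer would have an algebraic consequence. Suppose that the $n\times n$ determinant $p$ is a sum of $r$ powers $(a_i\cdot z)^n$. For the tuple $T$ above, the top component of $f(T)1$ then depends only on the $n$-jets of $f$ along the lines $\CC a_i$. Interpolate $p$ at $n+1$ points on each of these lines, and let the points tend to the origin. A normal family argument shows that problems with $(n+1)r$ nodes require a constant of at least $(\sqrt n/\e)^n$. A polynomial bound in Theorem~\ref{thm:poly} would therefore show that the Waring rank of the determinant is at least $n^{cn}$ for some $c>0$ and all large $n$.

\end{document}
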